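\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\PP{\mathbb{P}}
\newcommand\cE{\mathcal{E}}
\newcommand\cD{\mathcal{D}}
\newcommand\cL{\mathcal{L}}
\newcommand\cT{\mathcal{T}}
\newcommand\ep{\varepsilon}
\newcommand\ddj{\dot\Delta_j}
\newcommand\jt{\langle t\rangle}
\renewcommand{\div}{\operatorname{div}}

\begin{document}
\title[Decay for power-law fluids]{Optimal decay for power-law fluids without a Newtonian viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the large time behavior of Leray--Hopf solutions for incompressible fluids with stress $|Du|^{p-2}Du$ in $\R^d$ $(d=2,3)$, where $\frac{2d}{d+2}<p<\frac{3d+2}{d+2}$. For data of \emph{arbitrary size} in $L^2\cap L^q$, the energy is shown to decay like $t^{-\frac{d(2-q)}{pq+d(p-2)}}$, the rate of the scalar $p$-Laplace equation, in two situations: for every such $p$ when $q$ exceeds an explicit $q_p<2$, and for every $1\le q<2$ when $p$ is close to $2$. The exponent is optimal, and in the second situation a flow with nonzero impulse obeys two-sided bounds of Barenblatt type. Data in negative Besov spaces are covered as well. The system has no linear part and no maximum principle. The proofs control the time integral of the stress, by a new Lyapunov functional in the first situation, and by comparison with Stokes flows of \emph{level-dependent viscosity} in the second.
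\end{abstract}
\maketitle

\section{Introduction}
An incompressible power-law (Ostwald--de Waele) fluid filling $\R^d$, $d\in\{2,3\}$, is described by
\begin{equation}\label{eq}
\left\{\begin{array}{l}
\partial_tu+\div(u\otimes u)-\div\bigl(|Du|^{p-2}Du\bigr)+\nabla\pi=0,\\[1ex]
\div u=0,\qquad u|_{t=0}=u_0.
\end{array}\right.
\end{equation}
The unknowns are the velocity $u$ and the pressure $\pi$, and $Du\triangleq\frac12(\nabla u+{}^T\nabla u)$. The fluid is \emph{shear-thinning} if $p<2$ and \emph{shear-thickening} if $p>2$, while $p=2$ gives the Navier--Stokes equations. We assume throughout that
\begin{equation}\label{range}
\frac{2d}{d+2}<p<\frac{3d+2}{d+2},
\end{equation}
that is, $1<p<2$ in the plane and $\frac65<p<\frac{11}5$ in space. We are interested in the rate at which the kinetic energy tends to zero.

The existence theory for \eqref{eq} began with Ladyzhenskaya \cite{La} and Lions \cite{Li}. Pokorn\'y \cite{Po} studied the Cauchy problem, Wolf \cite{Wo} constructed weak solutions for $p>\frac{2(d+1)}{d+2}$, and Diening, R\r{u}\v{z}i\v{c}ka and Wolf \cite{DRW} reached $p>\frac{2d}{d+2}$ in bounded domains. For Newtonian fluids, the decay of weak solutions was settled by Schonbek \cite{Sc}, Kajikiya and Miyakawa \cite{KM} and Wiegner \cite{Wi}. We recall their result for comparison.

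\begin{thm}[\cite{KM,Sc,Wi}]\label{thm0}
Let $p=2$ and $u_0\in L^2\cap L^q$ with $1\le q<2$. Then Leray--Hopf solutions satisfy $\|u(t)\|_{L^2}^2\le C(1+t)^{-d(\frac1q-\frac12)}$.
\end{thm}

Many extensions to non-Newtonian fluids followed, see Bae \cite{Ba}, Guo and Zhu \cite{GZ}, Ne\v{c}asov\'a and Penel \cite{NP}, Dong \cite{Do1,Do2} and Ko \cite{Ko}. The algebraic rates found in this line of work are those of the heat equation. Typically the stress contains a Newtonian part, as in $(1+|Du|^2)^{\frac{p-2}2}Du$. That part dominates for large times, and the remainder is treated as a source by Fourier splitting or by the Stokes semigroup. In \eqref{eq}, by contrast, the viscosity $|Du|^{p-2}$ tends to zero or to infinity as the fluid comes to rest, and no linearization is available.

\emph{Scaling} indicates what to expect. The transformation
\begin{equation}\label{scaling}
u(t,x)\leadsto Au(A^{p-2}l^pt,lx),\qquad A,l>0,
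\end{equation}
preserves \eqref{eq}, except that the convection term acquires the factor $A^{p-3}l^{p-1}$. If $A=l^{d/2}$, which preserves the energy, this factor vanishes as $l\to\infty$ exactly when $p<\frac{3d+2}{d+2}$. If $A=l^{d/q}$, which preserves the $L^q$ norm, one is led to
\begin{equation}\label{barenblatt}
\|u(t)\|_{L^2}^2\le C(1+t)^{-\frac{d(2-q)}{pq+d(p-2)}}.
\end{equation}
For the scalar $p$-Laplace equation, \eqref{barenblatt} is classical when $pq+d(p-2)>0$, and Barenblatt's solution attains it for $q=1$ (see \cite{Ve,Va}). The proof uses that $L^q$ norms do not increase. The pressure and the symmetric gradient destroy this structure. Estimates below the energy space are delicate even for the parabolic $p$-Laplace system: those of Kinnunen and Lewis \cite{KL} require exponents close to the natural one, see also the discussion in \cite{BBS}.

It is thus natural to ask whether Theorem \ref{thm0} extends to \eqref{eq} in the form \eqref{barenblatt}. To our knowledge, \eqref{barenblatt} has not been proved for any $p\ne2$ and $q<2$. We prove it, with no smallness assumption, for all $1\le q<2$ when $p$ is near $2$, and for an explicit interval of $q$ in the whole range \eqref{range}.

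\section{Reformulation and main results}
Let $\PP$ be the Leray projector and $S\triangleq|Du|^{p-2}Du$. After eliminating the pressure and integrating in time, \eqref{eq} reads
\begin{equation}\label{int}
u(t)=u_0+\PP\div\int_0^t(S-F)\,d\tau\quad\hbox{in }\mathcal S'(\R^d),\qquad F\triangleq u\otimes u.
\end{equation}

\begin{defn}
Let $u_0\in L^2$ be divergence free. A Leray--Hopf solution is a weakly continuous map $u:[0,\infty)\to L^2$ with $Du\in L^p(\R_+\times\R^d)$, which satisfies \eqref{int} for all $t\ge0$, and
\begin{equation}\label{sei}
\|u(t)\|_{L^2}^2+2\int_{t_0}^t\|Du\|_{L^p}^p\,d\tau\le\|u(t_0)\|_{L^2}^2
\end{equation}
for $t_0=0$, for almost all $t_0>0$, and for all $t\ge t_0$.
\end{defn}

Our assumption on the data is
\begin{equation}\label{data}
u_0\in L^2\cap\dot B^{-s}_{q,\infty},\qquad 1\le q<2,\quad 0\le s<\frac2q-1.
\end{equation}
The case $s=0$ contains $L^2\cap L^q$. We set
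\begin{equation}\label{exponents}
m\triangleq s+\frac dq\in\Bigl(\frac d2,d+1\Bigr),\qquad \delta\triangleq p+(p-2)m,\qquad\beta\triangleq\frac{2m-d}{\delta}\cdotp
\end{equation}
The expected picture is a flow of length scale $t^{1/\delta}$ and amplitude $t^{-m/\delta}$. In both theorems below $\delta>0$. Finally, define
\begin{equation}\label{kp}
k_p\triangleq\max_{0\le y\le1}\frac{|y^{p-1}-y|}{1+y^p},\qquad m_p\triangleq\frac d2+\frac{1+d/2-d/p}{1+k_p^2}\cdotp
\end{equation}

\begin{thm}\label{thm1}
Assume \eqref{range}, \eqref{data} and $m<m_p$. Then every Leray--Hopf solution satisfies
\begin{equation}\label{upper}
\|u(t)\|_{L^2}^2\le C(1+t)^{-\beta}\quad\hbox{for all }t\ge0,
\end{equation}
where $C$ depends only on $d,p,q,s$ and the norms of $u_0$ in \eqref{data}. If $m\ge m_p$, then \eqref{upper} holds with $\beta$ replaced by any number less than $\beta_p\triangleq2/(2p-2+pk_p^2)$.
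\end{thm}

Near the Newtonian exponent, the restriction $m<m_p$ disappears.

\begin{thm}\label{thm2}
For each $\bar m\in(d,d+1)$ there is $\epsilon_0=\epsilon_0(d,\bar m)>0$ with the following property. Assume \eqref{range}, \eqref{data}, $|p-2|<\epsilon_0$ and $m\le\bar m$. Then every Leray--Hopf solution satisfies \eqref{upper}, with $C$ as above. Moreover,
\begin{equation}\label{BG}
Du\in L^{\rho,\infty}(\R_+\times\R^d)\quad\hbox{with}\quad\rho\triangleq p-2+\frac{d+2}{m+1}<p.
\end{equation}
\end{thm}

These rates are attained.

\begin{thm}\label{thm3}
Let the assumptions of Theorem \ref{thm1} (with $m<m_p$) or of Theorem \ref{thm2} hold. Suppose that, for some divergence free $\phi\in\mathcal S(\R^d)$,
\begin{equation}\label{nondeg}
\liminf_{R\to\infty}R^{m-d}\Bigl|\int_{\R^d}u_0(x)\cdot\phi(x/R)\,dx\Bigr|>0.
\end{equation}
Then $\liminf_{t\to\infty}t^\beta\|u(t)\|_{L^2}^2>0$. For each pair $(s,q)$ in \eqref{data}, there are smooth data satisfying \eqref{data} and \eqref{nondeg}.
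\end{thm}

For data in Lebesgue spaces we obtain the announced extension of Theorem \ref{thm0}.

\begin{cor}\label{cor}
Assume \eqref{range}, and let $u_0=\PP f$ with $f\in L^2\cap L^q$, $1\le q<2$. Suppose that either $q>q_p\triangleq d/m_p$, or $|p-2|<\epsilon_0(d,d+\frac12)$. Then every Leray--Hopf solution satisfies \eqref{barenblatt}, and the exponent cannot be improved in this class of data. In the second case, if $q=1$ and $\int f\,dx\neq0$, then
\begin{equation}\label{twosided}
\|u(t)\|_{L^2}^2\approx t^{-\frac d{p+d(p-2)}}\quad\hbox{for large }t.
\end{equation}
\end{cor}

We add several remarks.
\begin{enumerate}
\item The number $\epsilon_0$ is independent of the size of the data. By \eqref{twosided}, the Newtonian rate $t^{-d/2}$ is wrong however close $p\neq2$ is to $2$: the decay is faster for $p<2$ and slower for $p>2$.
\smallbreak
\item The threshold $q_p$ is explicit. If $d=3$, then $q_{3/2}\approx1.52$, $q_{9/5}\approx1.29$ and $q_2=6/5$. If $d=2$, then $q_p\to1$ as $p\to2$.
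\smallbreak
\item For $m=d$, one has $\rho=p-\frac d{d+1}$. This is the exponent of Boccardo and Gallou\"et \cite{BG} for scalar equations with measure data.
\smallbreak
\item The theorems concern any Leray--Hopf solution, and we do not discuss existence. Besides \eqref{sei}, the proofs use only that $F$ is symmetric and $\|F\|_{L^b}\le\|u\|_{L^{2b}}^2$ for $b\ge1$. Hence \eqref{upper} holds uniformly for the regularizations with $F=J(Ju\otimes Ju)$, where $J$ is a mollifier. It passes to their weak limits, whether or not these satisfy \eqref{sei}.
\smallbreak
\item Some cases remain open. We do not determine the sharp rate when $p$ is far from $2$ and $m\ge m_p$, we do not compute $\epsilon_0$, and we do not treat $p\ge\frac{3d+2}{d+2}$.
\end{enumerate}
\medbreak

Let us explain the proofs. A bound on a negative norm, interpolated with the dissipation, turns the energy inequality into a Lyapunov-type inequality. This scheme goes back to Nash \cite{Na}. It was developed with negative Sobolev norms by Guo and Wang \cite{GW}, and with negative Besov norms of arbitrary size by Xin and Xu \cite{XX}. In those works the negative norm is propagated thanks to the linear part of the equation. Here, by \eqref{int}, we must bound $\int_0^tS\,d\tau$. This term scales exactly like the solution, so it is never a small error.

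For Theorem \ref{thm1}, we measure it in $L^{p'}$ and weigh its growth against the loss of energy, as DeVore and Temlyakov \cite{DT} do for greedy algorithms. The derivative of the norm involves a pairing which, if $p=2$, equals minus the energy up to lower order terms. For $p\neq2$, the discrepancy is controlled by a pointwise inequality (Lemma \ref{lem-point}). Its constant $k_p$ is familiar from the numerical index of $L^p$ spaces \cite{MM}. The outcome is a new Lyapunov functional (Lemma \ref{lem-Y}).

Theorem \ref{thm2} needs the stress in Lebesgue spaces close to $L^1$. For elliptic systems, estimates below the natural exponent are due to Iwaniec and Sbordone \cite{IS}, and for $p$ near $2$ to Kinnunen and Zhou \cite{KZ}. Our parabolic argument (Lemma \ref{lem-stress}) is different. The viscosity $|Du|^{p-2}$ is not uniformly close to any constant, but it is nearly constant where $|S|$ is comparable to a given level $\lambda$. We therefore estimate the set $\{|S|>\lambda\}$ by comparison with the Stokes system whose viscosity is adapted to $\lambda$. The other levels are absorbed by Marcinkiewicz's splitting.

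Section 3 collects the analytic tools. Section 4 normalizes the problem and estimates the convection term. The two bounds on the stress are established in Section 5, and the main results are proved in Section 6.

\section{Preliminary}
We write $X\lesssim Y$ for $X\le CY$, and $X\approx Y$ if also $Y\lesssim X$. Unless indicated otherwise, constants depend only on $d$ and the exponents involved. Primes on exponents denote H\"older conjugates, $(\cdot|\cdot)$ is the $L^2$ pairing, $\jt\triangleq1+t$ and $Q_T\triangleq(0,T)\times\R^d$. Put
\begin{equation}\label{atheta}
a\triangleq1+\frac d2-\frac dp>0,\qquad\theta\triangleq\frac{m-d/2}a\cdotp
\end{equation}
Direct computation gives
\begin{equation}\label{ident}
\delta=a\bigl(p+(p-2)\theta\bigr),\qquad\beta=\frac{2\theta}{p+(p-2)\theta},\qquad
a(1-\theta)=1+\frac d{p'}-m=\delta\Bigl(\frac1p-\frac\beta{p'}\Bigr).
\end{equation}
In particular, $m<m_p$ means $\theta<(1+k_p^2)^{-1}$, which implies $\delta>0$ and $\beta<\beta_p$. Under \eqref{data} we have $a\theta=s+d(\frac1q-\frac12)>s(1+\frac d2)$, so that $\theta>s$.

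\subsection{Besov spaces and interpolation}
Let $\ddj$ be the homogeneous dyadic blocks and $\|w\|_{\dot B^{-s}_{q,\infty}}\triangleq\sup_j2^{-js}\|\ddj w\|_{L^q}$. We use Bernstein's inequalities freely (see \cite[Chap.~2]{BCD}). For $v\in L^2$ we also use Korn's inequality $\|\nabla v\|_{L^p}\lesssim\|Dv\|_{L^p}$ and the Gagliardo--Nirenberg inequality
\begin{equation}\label{GN}
\|v\|_{L^{2b}}\lesssim\|v\|_{L^2}^{1-\xi}\|\nabla v\|_{L^p}^\xi\quad\hbox{if}\quad\xi\triangleq\frac d{2a}\Bigl(1-\frac1b\Bigr)\in[0,1).
\end{equation}

In the next proposition, the pairs $(s,q)$ need not satisfy \eqref{data}. To each pair we associate $m=s+d/q$ and $\theta$ as in \eqref{atheta}.

\begin{prop}\label{prop-int}
Let $v\in L^2$ with $\nabla v\in L^p$.

{\rm(i)} If $1\le q<\infty$, $0\le s<\theta<1$ and $w\in L^2\cap\dot B^{-s}_{q,\infty}$, then
\begin{equation}\label{dual}
|(w|v)|\lesssim\|w\|_{\dot B^{-s}_{q,\infty}}\|\nabla v\|_{L^p}^\theta\|v\|_{L^2}^{1-\theta}.
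\end{equation}

{\rm(ii)} If $v=v_0+v_1+v_2$ and $\|v_i\|_{\dot B^{-s_i}_{q_i,\infty}}\le K_i$, with $1\le q_i<\infty$ and $0\le s_i<\theta_i$, then
\begin{equation}\label{nash}
\|v\|_{L^2}\lesssim\sum_iK_i^{\frac1{1+\theta_i}}\|\nabla v\|_{L^p}^{\frac{\theta_i}{1+\theta_i}}.
\end{equation}
\end{prop}
\begin{proof}
Let $X=\|\nabla v\|_{L^p}$ and $Z=\|v\|_{L^2}$, which we may assume nonzero. Both parts rest on
\begin{equation}\label{gain}
\Bigl(\frac1q-\frac12\Bigr)+\theta\Bigl(\frac1p-\frac12\Bigr)=\frac{\theta-s}d>0.
\end{equation}

(i) By \eqref{gain}, $\frac\vartheta p+\frac{1-\vartheta}2>\frac1{q'}$ for $\vartheta$ near $\theta$. Choose $N\in(1,\infty]$ with $\frac\vartheta{Np}+\frac{1-\vartheta}{2N}=\frac1{q'}$. H\"older's and Bernstein's inequalities yield
$$
2^{js}\|\ddj v\|_{L^{q'}}\le2^{js}\|\ddj v\|_{L^{Np}}^\vartheta\|\ddj v\|_{L^{2N}}^{1-\vartheta}\lesssim X^\theta Z^{1-\theta}\bigl(2^{ja}Z/X\bigr)^{\theta-\vartheta}.
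$$
Take $\vartheta<\theta$ when $2^{ja}Z\le X$, and $\vartheta>\theta$ otherwise. The sum over $j$ is then $O(X^\theta Z^{1-\theta})$, and \eqref{dual} follows by duality.

(ii) Let $g_{ij}=\min(|\ddj v|,|\ddj v_i|)$. Then $|\ddj v|\le\sum_ig_{ij}$ pointwise, so that $Z\le\sum_{i,j}\|g_{ij}\|_{L^2}$. Fix $i$ and let $\vartheta_0=1/(1+\theta_i)$. By \eqref{gain}, $N\triangleq2(\frac\vartheta{q_i}+\frac{1-\vartheta}p)>1$ for $\vartheta$ near $\vartheta_0$. Hence
$$
\|g_{ij}\|_{L^2}\le\|\ddj v_i\|_{L^{Nq_i}}^\vartheta\|\ddj v\|_{L^{Np}}^{1-\vartheta}\lesssim K_i^{\vartheta_0}X^{1-\vartheta_0}\bigl(2^{ja(1+\theta_i)}K_i/X\bigr)^{\vartheta-\vartheta_0},
$$
and we sum over $j$ as before.
\end{proof}

\subsection{Distribution function estimates}
For $\kappa>0$ and a matrix field $G$ on $Q_T$, set
$$
\cT_\kappa G(t)\triangleq\kappa D\int_0^te^{\kappa(t-\tau)\Delta/2}\,\PP\div G(\tau)\,d\tau.
$$
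The operator $G\mapsto\int_0^t\Delta e^{(t-\tau)\Delta}G\,d\tau$ is bounded on $L^r(Q_T)$ for $1<r<\infty$, uniformly in $T$ \cite[Chap.~7]{LR}. By the boundedness of the Riesz transforms and a dilation of time, $\cT_\kappa$ is bounded on $L^r(Q_T)$ \emph{uniformly in $\kappa$ and $T$}.

\begin{prop}\label{prop-dist}
{\rm(i)} Let $1<r_1<3$ and $\Phi(z)=\min(z^{r_1},z^3)$. There is $C_*=C_*(d,r_1)$ such that, for all $\kappa,\lambda,T>0$,
\begin{equation}\label{marc}
\bigl|\{|\cT_\kappa G|>\lambda/3\}\bigr|\le C_*\int_{Q_T}\Phi(|G|/\lambda).
\end{equation}

{\rm(ii)} If $(s,q)$ is as in \eqref{data} and $\|w\|_{\dot B^{-s}_{q,\infty}}\le1$, then for all $\kappa,\alpha>0$,
\begin{equation}\label{heat}
\bigl|\{(t,x)\in\R_+\times\R^d:|\nabla e^{\kappa t\Delta/2}w|>\alpha\}\bigr|\lesssim\kappa^{-1}\alpha^{-\frac{d+2}{m+1}}.
\end{equation}

{\rm(iii)} If $1<r<q_1<\infty$, $s_1=1+\frac dr-\frac d{q_1}$ and $V=\int_0^tG\,d\tau$, then
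\begin{equation}\label{weakint}
\|\PP\div V\|_{\dot B^{-s_1}_{q_1,\infty}}\lesssim\|V\|_{L^{r,\infty}}\lesssim t^{1/r'}\|G\|_{L^{r,\infty}(Q_t)}.
\end{equation}
\end{prop}
\begin{proof}
For (i), estimate $\cT_\kappa(G1_{|G|>\lambda})$ in $L^{r_1}$ and $\cT_\kappa(G1_{|G|\le\lambda})$ in $L^3$, then apply Chebyshev's inequality.

For (ii), a dilation of time reduces the claim to $\kappa=2$. Summation over the dyadic blocks gives
$$
\|\nabla e^{t\Delta}w\|_{L^q}\lesssim t^{-\frac{1+s}2},\qquad\|\nabla e^{t\Delta}w\|_{L^\infty}\lesssim t^{-\frac{1+m}2}.
$$
The set in \eqref{heat} therefore lies in $\{t\le t_\alpha\}$ with $t_\alpha\approx\alpha^{-2/(m+1)}$. Since $q(1+s)<2$, its measure is at most $C\alpha^{-q}t_\alpha^{1-q(1+s)/2}\approx\alpha^{-(d+2)/(m+1)}$.

In (iii), the first inequality is the weak Young inequality applied to the kernel of $\ddj\PP\div$. The second follows from
$$
\int_\Omega|V|\,dx\le\int_{(0,t)\times\Omega}|G|\lesssim(t|\Omega|)^{1/r'}\|G\|_{L^{r,\infty}(Q_t)},
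$$
valid for all sets $\Omega$ of finite measure.
\end{proof}

\section{Energy and convection estimates}
From now on, \eqref{range} and \eqref{data} are in force, and $\delta>0$.

\subsection{Normalization}
Apply \eqref{scaling} with $A=l^{d/2}/\max(1,\|u_0\|_{L^2})$, where $l$ is a large power of $2$. The Besov norm of the data is multiplied by $Al^{-m}$, and the convection term by $\ep\triangleq A^{p-3}l^{p-1}$. Both factors tend to zero as $l\to\infty$, because $m>d/2$ and $p<\frac{3d+2}{d+2}$. Inequality \eqref{sei}, condition \eqref{nondeg} and the form of our conclusions are preserved. We may thus assume that \eqref{int} holds with a symmetric $F$, and that
\begin{equation}\label{normal}
\|u_0\|_{L^2}\le1,\qquad\|u_0\|_{\dot B^{-s}_{q,\infty}}\le1,\qquad\|F(t)\|_{L^b}\le\ep\|u(t)\|_{L^{2b}}^2\quad(b\ge1),
\end{equation}
where \emph{$\ep\in(0,1]$ is as small as we please}. The required $l$ depends only on $\ep$, the exponents and the norms of the original data.

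Put $\cD(t)\triangleq\|Du(t)\|_{L^p}^p$, $\cE(0)\triangleq\|u_0\|_{L^2}^2$ and $\cE(t)\triangleq\operatorname{ess\,inf}_{0<\tau<t}\|u(\tau)\|_{L^2}^2$. By \eqref{sei}, $\|u(t)\|_{L^2}^2\le\cE(t)$ for all $t$, with equality almost everywhere, and
\begin{equation}\label{energy}
\cE(t)+2\int_{t_0}^t\cD\,d\tau\le\cE(t_0)\quad\hbox{for all }0\le t_0\le t.
\end{equation}
In particular $\cE'\le-2\cD$ almost everywhere. As $\cE$ is nonincreasing, its jumps and its singular part have the favorable sign whenever we integrate a differential inequality below.

For $M\ge1$ and $T>0$, consider the hypothesis
\begin{equation}\label{H}
\cE(t)\le M\jt^{-\beta}\quad\hbox{for }0\le t\le T.
\end{equation}

\begin{lem}\label{lem-boot}
Suppose that there is $C_1\ge1$ with the following property: for each $M\ge1$ there is $\ep_M>0$, independent of $T$, such that \eqref{H} and $\ep\le\ep_M$ imply $\cE(t)\le C_1\jt^{-\beta}$ on $[0,T]$. If $\ep\le\ep_{2C_1}$, then $\cE(t)\le C_1\jt^{-\beta}$ for all $t\ge0$.
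\end{lem}
\begin{proof}
Let $M(T)=\sup_{t\le T}\jt^\beta\cE(t)$. Since $\cE$ is nonincreasing,
$$
M(T)\le M(T')\le(\langle T'\rangle/\langle T\rangle)^\beta M(T)\quad\hbox{for }T\le T'.
$$
Thus $M(\cdot)$ is continuous. It satisfies $M(0)\le1$ and takes no value in $(C_1,2C_1]$.
\end{proof}

\subsection{The convection term}
Define $L(t)\triangleq\jt^{1/\delta}$, $b_0\triangleq\frac{p(d+2)}{2d}>1$ and
\begin{equation}\label{r}
r\triangleq\frac{\rho}{p-1}=\frac{d+\delta}{(p-1)(m+1)},
\end{equation}
with $\rho$ as in \eqref{BG}. The inequalities $d/2<m<d+1$ amount to $1<r<p'$.

\begin{lem}\label{lem-conv}
Assume \eqref{H} and let $b=\min(r,b_0)$. There is $C_M$, independent of $T$ and $\ep$, such that for $t\le T$,
\begin{align}
\int_0^t\|F\|_{L^1}\,d\tau&\le C_M\ep L(t)^{d+1-m},\label{F1}\\
\|F\|_{L^b(Q_T)}&\le C_M\ep,\label{Fb}\\
\int_0^t\|F\|_{L^{p'}}\,d\tau&\le C_M\ep L(t)^{a(1-\theta)}\quad\hbox{if }\theta<1\hbox{ and }p>2,\label{Fp}\\
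\int_0^t\|S\|_{L^{p'}}\,d\tau&\le C_ML(t)^{a(1-\theta)}\quad\hbox{if }\theta<1.\label{Sp}
\end{align}
\end{lem}
\begin{proof}
We first note that, by $m>d/2$ and \eqref{range},
\begin{equation}\label{gamma}
\gamma\triangleq2m-(p-1)(m+1)=m+1-\delta>0.
\end{equation}
For integers $n\ge0$ with $2^n\le\jt$, let $J_n=\{\tau\le t:2^n\le\langle\tau\rangle<2^{n+1}\}$ and $L_n=2^{n/\delta}$. By \eqref{energy} and \eqref{H},
$$
|J_n|\le L_n^\delta,\qquad\sup_{J_n}\cE+\int_{J_n}\cD\le2ML_n^{d-2m}.
$$
Let $b_*,c\ge1$, and suppose that the exponent $\xi$ associated with $b_*$ in \eqref{GN} satisfies $\xi<1$ and $2c\xi\le p$. Then \eqref{GN} and H\"older's inequality give
\begin{equation}\label{block}
\int_{J_n}\|u\|_{L^{2b_*}}^{2c}\lesssim\bigl(\sup_{J_n}\cE\bigr)^{c(1-\xi)}|J_n|^{1-\frac{2c\xi}p}\Bigl(\int_{J_n}\cD\Bigr)^{\frac{2c\xi}p}\le C_ML_n^{\delta+c(d/b_*-2m)}.
\end{equation}

For $b_*=c=1$, the last exponent is $d+1-m-\gamma$. As $\gamma>0$ and $d+1-m>0$, summation over $n$ proves \eqref{F1}.

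For $b_*=c=b$, we have $\xi\le\frac d{d+2}$ and $2b\xi=d(b-1)/a\le p$. The exponent is $d+\delta-2mb$. It is negative if $b=r$, by \eqref{r} and \eqref{gamma}. If $b=b_0$, it equals $-(2m-d)(1+p/d)<0$. This proves \eqref{Fb}.

If $p>2$, then $d=3$ and $a>1$. Take $b_*=p'$ and $c=1$, so that $\xi=\frac d{2ap}<\frac34$. The exponent is $a(1-\theta)-\gamma$, whence \eqref{Fp}.

Finally, $\|S\|_{L^{p'}}=\cD^{1/p'}$ and
$$
\int_{J_n}\cD^{1/p'}\le C_ML_n^{\delta/p+(d-2m)/p'}=C_ML_n^{a(1-\theta)}
$$
by \eqref{ident}, which gives \eqref{Sp}.
\end{proof}

\section{The evolution of negative norms}
By \eqref{int},
\begin{equation}\label{VW}
u(t)=u_0+\PP\div\bigl(V(t)-W(t)\bigr),\qquad V(t)\triangleq\int_0^tS\,d\tau,\quad W(t)\triangleq\int_0^tF\,d\tau.
\end{equation}
Lemma \ref{lem-conv} takes care of $W$. This section provides two ways of controlling $V$.

\subsection{The averaged stress in $L^{p'}$}
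We start with an algebraic inequality.

\begin{lem}\label{lem-point}
For all matrices $g,B$ and all $\lambda>0$,
\begin{equation}\label{point}
g:|B|^{p-2}B\le\lambda^{p-2}|g|^{p-2}g:B+k_p\bigl(\lambda^{-1}|B|^p+\lambda^{p-1}|g|^p\bigr).
\end{equation}
\end{lem}
\begin{proof}
For nonzero matrices $G$ and $B$,
$$
\bigl|\bigl(|B|^{p-2}-|G|^{p-2}\bigr)G:B\bigr|\le\bigl||G||B|^{p-1}-|G|^{p-1}|B|\bigr|\le k_p\bigl(|G|^p+|B|^p\bigr).
$$
The last step is \eqref{kp}, with $y$ the ratio of the smaller norm to the larger. Take $G=\lambda g$ and divide by $\lambda$.
\end{proof}

\begin{lem}\label{lem-Y}
Let $\theta<1$ and $\omega\in(0,1)$. For each $M\ge1$ there is $\ep_M>0$ with the following property. If \eqref{H} holds and $\ep\le\ep_M$, then there is an absolutely continuous $Y\ge0$ with $Y(0)=0$ such that, for all $\lambda>0$ and almost all $t\le T$,
\begin{multline}\label{Yineq}
\frac1{p'}\frac d{dt}\bigl(\jt Y\bigr)+\Bigl(\frac1p-k_p\lambda^{p-1}\Bigr)Y+\lambda^{p-2}\frac\cE\jt\\
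\le\frac{k_p}\lambda\cD+\lambda^{p-2}\Bigl(\omega\cD+\omega\frac\cE\jt+C_\omega\jt^{-1-\beta}\Bigr).
\end{multline}
The constant $C_\omega$ does not depend on $M$ or $T$.
\end{lem}
\begin{proof}
When $p$ is small, $u$ is not an admissible test function for the convection term, so we smooth it slightly. Let $\eta>0$ be fixed below, and set
$$
H_t\triangleq e^{\eta^2L(t)^2\Delta}\quad\hbox{if }p\le2,\qquad H_t\triangleq{\rm Id}\quad\hbox{if }p>2.
$$
Define
$$
U\triangleq\jt^{-1}H_tV,\qquad g\triangleq|U|^{p'-2}U,\qquad Y\triangleq\|U\|_{L^{p'}}^{p'}=\|g\|_{L^p}^p.
$$
The map $t\mapsto U(t)\in L^{p'}$ is absolutely continuous on $[0,T]$, and
$$
\jt\partial_tU=H_tS-U+c(t)\Delta U
$$
with $c(t)\ge0$; the last term is absent if $p>2$. Since the heat semigroup contracts $L^{p'}$, we have $(g|\Delta U)\le0$. Therefore
\begin{equation}\label{Y1}
\frac1{p'}\frac d{dt}\bigl(\jt Y\bigr)+\frac1pY\le(g|H_tS).
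\end{equation}
Apply \eqref{point} to $g(x)$ and $B=Du(y)$, and integrate in $(x,y)$ against the kernel of $H_t$, which is a probability measure in each variable. As $|g|^{p-2}g=U$, this gives
\begin{equation}\label{Y2}
(g|H_tS)\le\lambda^{p-2}(U|H_tDu)+k_p\bigl(\lambda^{-1}\cD+\lambda^{p-1}Y\bigr).
\end{equation}

Next, pair \eqref{VW} with $\varphi=H_t^2u(t)$. To justify this, pair first with $\sum_{|j|\le n}\ddj\varphi$ and let $n\to\infty$. These fields converge in $L^2$, and their gradients converge in $L^p$, and also in $L^\infty$ if $p\le2$. Moreover $V\in L^{p'}$, $W\in L^1$, and $W\in L^{p'}$ if $p>2$. We obtain, for almost every $t$,
\begin{equation}\label{Y3}
\jt(U|H_tDu)=-\cE+I_1+I_2+I_3,
\end{equation}
where
$$
I_1=\|u\|_{L^2}^2-\|H_tu\|_{L^2}^2,\qquad I_2=(u_0|H_t^2u),\qquad I_3=(W|H_t^2Du).
$$
In view of \eqref{Y1}--\eqref{Y3}, it remains to show that
\begin{equation}\label{Y4}
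I_1+I_2+I_3\le\omega\bigl(\jt\cD+\cE\bigr)+C_\omega\jt^{-\beta}.
\end{equation}

\noindent\underline{The term $I_1$}. It vanishes if $p>2$. If $p\le2$, then $0<pa\le2$, so that $1-e^{-z}\le z^{pa/2}$ for $z\ge0$. Also $\|u\|_{\dot H^a}\lesssim\|\nabla u\|_{L^p}$ by Sobolev's embedding. Plancherel's theorem and interpolation give
$$
I_1\lesssim(\eta L)^{pa}\|u\|_{\dot H^{pa/2}}^2\lesssim(\eta L)^{pa}\cE^{1-p/2}\cD\le\eta^{pa}M^{1-p/2}\jt\cD.
$$
In the last step we used $\cE\le ML^{-2a\theta}$ and \eqref{ident}. Fix $\eta=\eta(M,\omega)$ so that $I_1\le\frac\omega3\jt\cD$.

\noindent\underline{The term $I_2$}. By \eqref{dual}, \eqref{normal} and Young's inequality,
$$
|I_2|\lesssim\jt^{-\theta/p}\bigl(\jt\cD\bigr)^{\theta/p}\cE^{\frac{1-\theta}2},\quad\hbox{so}\quad|I_2|\le\frac\omega3\bigl(\jt\cD+\cE\bigr)+C_\omega\jt^{-\beta}.
$$
Here we used $\frac\theta p=\beta(1-\frac\theta p-\frac{1-\theta}2)$.

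\noindent\underline{The term $I_3$}. If $p\le2$, combine \eqref{F1} with $\|H_t^2Du\|_{L^\infty}\lesssim(\eta L)^{-d/p}\cD^{1/p}$. If $p>2$, use \eqref{Fp}. In both cases,
$$
|I_3|\le C_{M,\eta}\,\ep L^{a(1-\theta)}\cD^{1/p}=C_{M,\eta}\,\ep\jt^{-\beta/p'}\bigl(\jt\cD\bigr)^{1/p}.
$$
With $\ep_M=1/C_{M,\eta}$, Young's inequality yields $|I_3|\le\frac\omega3\jt\cD+C_\omega\jt^{-\beta}$. This proves \eqref{Y4}.
\end{proof}

\subsection{The stress below the natural exponent}
The next lemma is the main step towards Theorem \ref{thm2}. Recall that $r$ is given by \eqref{r} and $b=\min(r,b_0)$.

\begin{lem}\label{lem-stress}
Let $\bar m\in(d,d+1)$. There is $\epsilon_0=\epsilon_0(d,\bar m)>0$ such that, if $|p-2|<\epsilon_0$, $m\le\bar m$ and $\|F\|_{L^b(Q_T)}\le1$, then
\begin{equation}\label{stress}
\|S\|_{L^{r,\infty}(Q_T)}\le C,
\end{equation}
where $C$ depends only on $d,p,q,s$ and $\bar m$.
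\end{lem}
\begin{proof}
Fix $1<r_1<r_2<r_3<\frac{d+2}{\bar m+1}$. For $\epsilon_0$ small we have, for all $m\le\bar m$,
\begin{equation}\label{close}
\begin{gathered}
b\ge r_3,\qquad r_1\max(1,p'-1)\le r_2,\qquad3\min(1,p'-1)\ge p'+\tfrac12,\\
p+(p-2)(d+1)>0.
\end{gathered}
\end{equation}
In particular $r_1<b\le r<p'<3$. Let $\mu(\lambda)\triangleq|\{(t,x)\in Q_T:|S|>\lambda\}|$. By \eqref{energy} and \eqref{normal},
\begin{equation}\label{apriori}
\mu(\lambda)\le\lambda^{-p'}\quad\hbox{for all }\lambda>0.
\end{equation}

\noindent\underline{Step 1: comparison at one level}. Fix $\lambda\in(0,1]$ and choose the viscosity $\kappa\triangleq\lambda^{2-p'}$. With $y\triangleq|S|/\lambda$, we have
\begin{equation}\label{level}
\kappa|Du|=\lambda y^{p'-1},\qquad|S-\kappa Du|=\lambda|y-y^{p'-1}|.
\end{equation}
Since $\div Du=\frac12\Delta u$, the solution satisfies
$$
\partial_tu-\frac\kappa2\Delta u=\PP\div(S-\kappa Du-F).
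$$
Duhamel's formula, applied to each $\ddj u$, gives
$$
\kappa Du=\kappa De^{\kappa t\Delta/2}u_0+\cT_\kappa(S-\kappa Du)-\cT_\kappa F.
$$
By \eqref{level}, $|S|>\lambda$ if and only if $\kappa|Du|>\lambda$. At such a point, one of the three terms on the right exceeds $\lambda/3$ in norm. By \eqref{heat} with $\alpha=\lambda^{p'-1}/3$, the first does so on a set of measure at most
$$
C\lambda^{p'-2}\lambda^{-(p'-1)\frac{d+2}{m+1}}=C\lambda^{-r}.
$$
For the third, \eqref{marc} and $\Phi(z)\le z^b$ give the bound $C_*\lambda^{-b}\le C_*\lambda^{-r}$. For the second, we use \eqref{marc} and \eqref{level}. Setting
$$
h_n\triangleq\sup_{2^n<y\le2^{n+1}}\Phi\bigl(|y-y^{p'-1}|\bigr),\qquad n\in\Z,
$$
we conclude that
\begin{equation}\label{rec}
\mu(\lambda)\le C\lambda^{-r}+C_*\sum_{n\in\Z}h_n\,\mu(2^n\lambda)\quad\hbox{for }0<\lambda\le1.
\end{equation}

\noindent\underline{Step 2: smallness of the coefficients}. Let
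$$
\chi\triangleq\sum_{n\ge0}2^{-nr_3}h_n+\sum_{n<0}2^{-np'}h_n.
$$
By \eqref{close}, $h_n\le2^{(n+1)r_2}$ for $n\ge0$, and $h_n\le2^{(n+1)(p'+1/2)}$ for $n<0$. Both series are thus dominated by geometric series independent of $p$. Each $h_n$ tends to zero as $p\to2$, hence so does $\chi$. Neither $\chi$ nor $C_*$ depends on $m$. We decrease $\epsilon_0$ so that $C_*\chi\le\frac12$.

\noindent\underline{Step 3: absorption}. For $\sigma>0$, let
$$
\psi(\lambda)=\lambda^{-r}+\sigma\lambda^{-p'},\qquad A_\sigma=\sup_{\lambda>0}\frac{\mu(\lambda)}{\psi(\lambda)}\cdotp
$$
By \eqref{apriori}, $A_\sigma$ is finite, and $\mu\le\psi$ on $[1,\infty)$. Since $r_3\le r<p'$, the ratio $\psi(2^n\lambda)/\psi(\lambda)$ is at most $2^{-nr_3}$ for $n\ge0$ and at most $2^{-np'}$ for $n<0$. So \eqref{rec} implies $A_\sigma\le\max(1,C+\frac12A_\sigma)$, and $A_\sigma\le2C+1$. Letting $\sigma\to0$ proves \eqref{stress}.
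\end{proof}

\section{Proofs of main results}
We keep the normalization \eqref{normal}. For the upper bounds, it suffices to verify the assumption of Lemma \ref{lem-boot}.

\subsection{Proof of Theorem \ref{thm1}}
Let $m<m_p$, so that $\theta<1$ and $\beta<\beta_p$. Choose $k>k_p$ such that
$$
\beta_1\triangleq\frac2{2p-2+pk^2}>\beta,
$$
and define $\lambda$ and $A$ by $\lambda^{p-1}=k\beta_1/2$ and $A=k/(2\lambda)$. Then
\begin{equation}\label{choice}
\frac1p-k\lambda^{p-1}=\frac{\beta_1}{p'},\qquad\lambda^{p-2}=\beta_1A.
\end{equation}
Fix $\omega\in(0,1)$ with $\omega\lambda^{p-1}\le k-k_p$ and $\beta_2\triangleq(1-\omega)\beta_1>\beta$. These choices do not involve $M$.

Assume \eqref{H} and $\ep\le\ep_M$, let $Y$ be given by Lemma \ref{lem-Y}, and consider
$$
\cL\triangleq\frac1{p'}\jt Y+A\cE.
$$
Add $A\cE'+\frac k\lambda\cD\le0$ to \eqref{Yineq} and use \eqref{choice}. We find
$$
\cL'+\frac{\beta_1}\jt\cL+\frac{k-k_p}\lambda\cD\le\omega\lambda^{p-2}\cD+\frac{\omega\beta_1}\jt\cL+C\jt^{-1-\beta}.
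$$
By the choice of $\omega$, this yields the Lyapunov-type inequality
\begin{equation}\label{lyap1}
\cL'+\frac{\beta_2}\jt\cL\le C\jt^{-1-\beta}\quad\hbox{a.e. in }(0,T).
\end{equation}
The function $\jt^{\beta_2}\cL$ is the sum of an absolutely continuous function and a nonincreasing one, so \eqref{lyap1} may be integrated. As $\cL(0)\le A$ and $\beta_2>\beta$, we get $A\cE(t)\le\cL(t)\le C\jt^{-\beta}$, with $C$ independent of $M$ and $T$. Lemma \ref{lem-boot} gives \eqref{upper}.

Now let $m\ge m_p$. For $0<\vartheta<1$, H\"older's inequality shows that
$$
u_0\in\dot B^{-\vartheta s}_{q_\vartheta,\infty}\quad\hbox{with}\quad\frac1{q_\vartheta}=\frac\vartheta q+\frac{1-\vartheta}2\cdotp
$$
The pair $(\vartheta s,q_\vartheta)$ satisfies \eqref{data}, and its index is $\vartheta m+(1-\vartheta)d/2$. This index takes every value in $(d/2,m_p)$. The corresponding exponent takes every value in $(0,\beta_p)$, and the first part applies. \hfill$\Box$

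\subsection{Proof of Theorem \ref{thm2}}
Take $\epsilon_0$ from Lemma \ref{lem-stress} and assume \eqref{H}. By \eqref{Fb}, we have $\|F\|_{L^b(Q_T)}\le1$ if $\ep\le\ep_M\triangleq1/C_M$. Hence \eqref{stress} holds with a constant independent of $M$.

Fix $t\in[1,T]$ and write $L=L(t)$. For $\tau\le t$, decompose $u(\tau)=v_0+v_1+v_2$ with
$$
v_0=u_0,\qquad v_1=\PP\div V(\tau),\qquad v_2=-\PP\div W(\tau).
$$
We apply Proposition \ref{prop-int}(ii) with the following indices.
\begin{itemize}
\item Take $(s_0,q_0)=(s,q)$. Then $m_0=m$ and $s_0<\theta_0$.
\item Take $q_1$ slightly larger than $r$, and $s_1=1+\frac dr-\frac d{q_1}$. Then $m_1=1+d/r$. Since $r<p'$, we have $\theta_1>1$, and thus $s_1<\theta_1$ if $q_1$ is close enough to $r$.
\item Take $(s_2,q_2)=(1,b)$. Then $m_2=1+d/b$ and $\theta_2\ge\theta_1>s_2$.
\end{itemize}
By \eqref{weakint} and \eqref{stress}, the norm of $v_1$ is $O(t^{1/r'})$. By Bernstein's and H\"older's inequalities, that of $v_2$ is $O(t^{1/b'})$. It follows from \eqref{r} and $b\le r$ that
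\begin{equation}\label{rident}
\frac\delta{r'}=1+\frac dr-m,\qquad\frac\delta{b'}\le1+\frac db-m.
\end{equation}
Consequently,
\begin{equation}\label{Ki}
\|v_i\|_{\dot B^{-s_i}_{q_i,\infty}}\lesssim L^{m_i-m}=L^{a(\theta_i-\theta)},\qquad i=0,1,2.
\end{equation}

Let $\nu_i=\frac{p(1+\theta_i)}{2\theta_i}$. The inequality $\nu_i>1$ is equivalent to $p+(p-2)m_i>0$, which holds by \eqref{close} because $m_i<d+1$. By \eqref{nash} and \eqref{Ki}, for almost every $\tau<t$ there is $i$ such that
$$
\cE(\tau)^{\nu_i}\lesssim L^{pa(1-\theta/\theta_i)}\cD(\tau).
$$
In terms of $z(\tau)\triangleq\jt^\beta\cE(\tau)=L^{2a\theta}\cE(\tau)$, this reads $z^{\nu_i}\lesssim L^{pa(1+\theta)}\cD$. On the other hand, $z'\le-2L^{2a\theta}\cD$, and $pa(1+\theta)-2a\theta=\delta$. We arrive at the Lyapunov-type inequality
\begin{equation}\label{lyap2}
z'+\frac c\jt\min_iz^{\nu_i}\le0\quad\hbox{a.e. in }(0,t),
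\end{equation}
with $c>0$ independent of $M$, $T$ and $t$.

If $z(t)>1$, then $z>1$ on $[0,t]$, and the minimum is $z^\nu$ with $\nu=\min_i\nu_i>1$. Integration of \eqref{lyap2} gives $z(t)^{1-\nu}\ge(\nu-1)ct/\jt\ge(\nu-1)c/2$. In either case $\jt^\beta\cE(t)\le C_1$, with $C_1$ independent of $M$ and $T$. For $t\le1$, simply use $\cE\le1$.

Lemma \ref{lem-boot} now gives \eqref{upper}. In particular, \eqref{H} and \eqref{stress} hold for every $T$ with fixed constants. Since $|S|=|Du|^{p-1}$ and $\rho=(p-1)r$, this proves \eqref{BG}. \hfill$\Box$

\subsection{Proof of Theorem \ref{thm3}}
By the preceding proofs, \eqref{H} holds for all $T$ with a fixed $M$. Let $\phi_R=\phi(\cdot/R)$ and $R=KL(t)$, where $K\ge1$ will be chosen. By \eqref{VW},
$$
(u(t)|\phi_R)=(u_0|\phi_R)-(V|\nabla\phi_R)+(W|\nabla\phi_R).
$$
Estimate \eqref{F1} gives
$$
|(W|\nabla\phi_R)|\lesssim L^{d+1-m}R^{-1}=K^{-(d+1-m)}R^{d-m}.
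$$
Put $\tilde r=p'$ in the setting of Theorem \ref{thm1}, and $\tilde r=r$ in that of Theorem \ref{thm2}. Then $\zeta\triangleq1+d/\tilde r-m$ is positive and $\|V(t)\|_{L^{\tilde r,\infty}}\lesssim L^\zeta$. This follows from \eqref{Sp} in the first case, and from \eqref{weakint}, \eqref{stress} and \eqref{rident} in the second. By the duality of Lorentz spaces,
$$
|(V|\nabla\phi_R)|\lesssim L^\zeta R^{d-d/\tilde r-1}=K^{-\zeta}R^{d-m}.
$$
The constants in these two bounds do not depend on $K$ or $t$. Fix $K$ large. Then \eqref{nondeg} implies $|(u(t)|\phi_R)|\ge cR^{d-m}$ for large $t$. Since $\|\phi_R\|_{L^2}\approx R^{d/2}$, we obtain $\|u(t)\|_{L^2}^2\ge cR^{d-2m}\ge c'\jt^{-\beta}$.

To exhibit data, write $\xi^\perp=(-\xi_2,\xi_1)$ if $d=2$ and $\xi^\perp=(-\xi_2,\xi_1,0)$ if $d=3$. Define real divergence free fields by
\begin{equation}\label{example}
\widehat{u_0}(\xi)=i|\xi|^{m-d-1}e^{-|\xi|^2}\xi^\perp,\qquad\widehat\phi(\xi)=ie^{-|\xi|^2}\xi^\perp.
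\end{equation}
As $m>d/2$, the field $u_0$ belongs to every $H^k$. By rescaling each block,
\begin{equation}\label{exblock}
\|\ddj u_0\|_{L^q}\lesssim2^{j(m-d/q)}e^{-c4^j},
\end{equation}
so \eqref{data} holds. Plancherel's theorem gives $(u_0|\phi_R)=c_0R^{d+1}(1+R^2)^{-\frac{m+1}2}$ with $c_0>0$, so \eqref{nondeg} holds too. \hfill$\Box$

\subsection{Proof of Corollary \ref{cor}}
The operators $\ddj\PP$ are bounded on $L^q$ uniformly in $j$, including for $q=1$. Thus $u_0=\PP f$ satisfies \eqref{data} with $s=0$. Then $m=d/q\le d$ and $\beta=\frac{d(2-q)}{pq+d(p-2)}$, and \eqref{barenblatt} follows from Theorem \ref{thm1} or Theorem \ref{thm2}.

For optimality, take \eqref{example} with $m=s+d/q$ and $s>0$ small. By \eqref{exblock}, this field lies in $L^q$. By Theorem \ref{thm3}, its energy is bounded below by $ct^{-\beta}$ for large $t$, and this $\beta$ tends to the exponent in \eqref{barenblatt} as $s\to0$.

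Finally, let $q=1$ and $\int f\,dx\neq0$. Choose a divergence free $\phi\in\mathcal S$ with $\phi(0)=\int f\,dx$. Then
$$
(u_0|\phi_R)=(f|\phi_R)\longrightarrow\Bigl|\int f\,dx\Bigr|^2\quad\hbox{as }R\to\infty.
$$
Hence \eqref{nondeg} holds with $m=d$, and \eqref{twosided} follows from Theorems \ref{thm2} and \ref{thm3}. \hfill$\Box$

\end{document}
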